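\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{Pb}[theorem]{Problem}
\newtheorem{exa}[theorem]{Example}

\newcommand\FF{\mathbb{F}}
\newcommand\GG{\mathbb{G}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\Aff{\mathbb{A}}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\title[Infinitesimal groups of Heisenberg type]
{The Noether problem for infinitesimal groups of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

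\begin{document}

\begin{abstract}
Erol and Valloni recently showed that Noether's problem can have a negative answer for a central
extension of~$\alpha_p^n$ by~$\mu_p^m$ over an algebraically closed field of characteristic $p\geq 5$.
Their obstruction is the form $da_1\wedge\cdots\wedge da_n$, which becomes unramified once the Brauer
classes of all the forms $a_i\,da_j$ are killed. They asked which of these classes need to be killed,
and how many. We answer both questions for all $p\geq 5$ and all~$n$. The answer to the first one is a
Tutte-type condition on a graph, and it depends on~$p$. For $n\geq 3$ the least number of classes
is~$n$, except for $n=4$, where it is~$6$.

We then turn to arbitrary central extensions. The invariant field of a general extension is shown to be
stably rational if $m\leq 2$ or $n\leq 2$. For all other pairs~$(n,m)$, with three possible exceptions,
it is not even separably unirational as soon as $p>n+1$.
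\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group scheme over an algebraically closed field~$k$, and let $W$ be a generically
free linear representation of~$G$. Up to the adjunction of indeterminates, the field $k(W)^G$ of
invariant rational functions depends only on~$G$. In its stable form, Noether's problem reads:
\emph{is $k(W)^G$ stably rational over~$k$?} One may also ask for the weaker properties of retract
rationality and of separable unirationality.

For ordinary finite groups the first negative answers over an algebraically closed field are due to
Saltman\,\cite{Sa}. Merkurjev\,\cite{Me} asked whether retract rationality can fail for a connected
group scheme, and Otabe\,\cite{Ot} established it for several families of finite connected group
schemes. Erol and Valloni\,\cite{EV} then found a counterexample of order~$p^6$ in every
characteristic~$p\geq 5$. Their argument rests on the homomorphism $\beta:\Omega^1_K\to\Br(K)$ attached
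to a field~$K$ of characteristic~$p$. They prove that, if $n\geq 3$ and $\beta(a_i\,da_j)=0$ for all
$1\leq i<j\leq n$, then the differential form
\[
\Theta = da_1\wedge\cdots\wedge da_n
\]
is unramified. These relations hold in the invariant field of a central extension
\begin{equation}\label{eq-ext}
1\longrightarrow \mu_p^m\longrightarrow G\longrightarrow \alpha_p^n\longrightarrow 1
\end{equation}
with $m=\binom n2$, so that this field is not separably unirational.

In\,\cite[Remark\,4.7]{EV} they ask which sets of pairs $\{i,j\}$ suffice to make $\Theta$ unramified,
and what the least number of such pairs is. They also propose to study retract rationality for the
extensions\,\eqref{eq-ext} as $n$ and~$m$ vary.

In this paper we settle the first two questions. View the set of pairs as a graph~$\Gamma$ on $n$
vertices. Our first main result (Theorem\,\ref{th-graph}) says that $\Theta$ is unramified if and only
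if all vertices of~$\Gamma$ have degree~$\geq 2$ and
\[
\iso(\Gamma-T)+\frac1p\,\stem(\Gamma-T)<|T|
\]
for every non-empty set~$T$ of vertices. Here $\iso$ counts the isolated vertices and $\stem$ counts the
vertices having a neighbour of degree one. It follows that for $n=3$ and for $n\geq 5$ exactly $n$
relations are needed, instead of~$\binom n2$ (Corollary\,\ref{cor-number}). We use the local estimate of
Erol and Valloni. What has to be added is a family of valuations for which this estimate is an equality,
and a way of combining the estimates along a well chosen forest; the latter is provided by Edmonds'
description of the forest polytope.

Section\,\ref{sec-general} deals with arbitrary extensions\,\eqref{eq-ext}, which are classified by
$m$-tuples of alternating forms in $n$ variables. For $p>n+1$ we characterize by a condition of linear
algebra those for which $\Theta$ is unramified (Theorem\,\ref{th-delta}). In the opposite direction, we
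prove that Noether's problem has a positive stable answer for all extensions with $m=1$, in particular
for the Heisenberg group schemes of every rank, and for several other families
(Theorem\,\ref{th-positive}). These results combine into our second main result
(Theorem\,\ref{th-general}): if $p>n+1$ and $(n,m)$ is not one of $(4,3)$, $(4,4)$, $(6,3)$, then the
invariant field of a general extension is stably rational when $\min(n,m)\leq 2$, and is not separably
unirational otherwise. This answers the third question only in part; the cases we leave open are listed
in Remark\,\ref{rem-open}.

Throughout, $k$ is an algebraically closed field of characteristic $p\geq 5$. Unless otherwise stated,
fields are finitely generated extensions of~$k$, and differential forms are taken over~$k$. Graphs are
finite, without loops or multiple edges.

\section{Differential forms in positive characteristic}\label{sec-forms}

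This section collects the known facts on which the proofs rely.

\subsection{Unramified forms}

A \emph{geometric valuation ring} of a field~$K$ is the local ring~$R$ of a point of codimension one on
a normal variety with function field~$K$. The $R$-module $\Omega^1_R$ is free. A form in~$\Omega^j_K$ is
\emph{unramified} if it belongs to~$\Omega^j_R$ for every such~$R$, and \emph{ramified} otherwise.

\begin{lemma}\label{lem-nr}
(a) If $K\subset L$, then a form which is unramified on~$K$ is unramified on~$L$. The converse holds if
$L$ is purely transcendental over~$K$.

(b) A field carrying a non-zero unramified form of positive degree is not separably unirational, hence
not retract rational.
\end{lemma}

\begin{proof}
Apart from the converse in\,(a), this is\,\cite[Lemmas\,2.3 and\,2.4]{EV}. For the converse we may assume
$L=K(u)$. If $R\subset K$ is a geometric valuation ring with uniformizer~$t$, then $R'=R[u]_{(t)}$ is one
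of~$L$. We conclude from $\Omega^1_{R'}=(\Omega^1_R\otimes_R R')\oplus R'\,du$ and $R'\cap K=R$.
\end{proof}

\subsection{The Brauer class of a form}\label{subsec-beta}

There is an additive map $\beta:\Omega^1_K\to\Br(K)$, compatible with field extensions, which sends
$f\dlog g$ to the class of the cyclic algebra~$[f,g)$. It vanishes on exact forms and on the forms
$(f^p-f)\dlog g$. Conversely, by a theorem of Kato (see\,\cite[Th.\,9.2.4]{GS}), if $y_1,\ldots,y_N$ is a
$p$-basis of~$K$, then every element of the kernel of~$\beta$ can be written as
\begin{equation}\label{eq-kato}
\sum_{i=1}^N\,(f_i^p-f_i)\dlog y_i+dh \qquad (f_i,h\in K)\, .
\end{equation}
The class $\beta(c\,db)$ is represented by the Weyl algebra
\begin{equation}\label{eq-weyl}
K\langle z,D\rangle\,/\,(Dz-zD-1,\; z^p-b,\; D^p-c)\, ,
\end{equation}
which is central simple of degree~$p$ (see\,\cite[Lemma\,4.5]{EV}).

By a \emph{generic splitting field} of finitely many classes in~$\Br(F)$ we mean the function field of a
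product of Severi--Brauer varieties over~$F$ whose classes generate the same subgroup. It is a separable
extension of~$F$. If an extension~$L$ of~$F$ splits the classes, then a generic splitting field embeds
over~$F$ into a purely transcendental extension of~$L$. Any two generic splitting fields are stably
isomorphic over~$F$.

\subsection{Logarithmic valuations}\label{subsec-log}

Let $R\subset K$ be a geometric valuation ring with valuation~$v$ and uniformizer~$t$, and let $N$ be the
transcendence degree of~$K$. Set $y_1=t$ and let $y_2,\ldots,y_N\in R^\times$ lift a $p$-basis of the
residue field. Then $y_1,\ldots,y_N$ is a $p$-basis of~$K$, the forms $dy_i$ are a basis
of~$\Omega^1_R$, and the forms $\dlog y_i$ are a basis of
\[
\Lambda=\Omega^1_R+R\dlog t\, .
\]
For $\eta\in\Omega^j_K$ let $v(\eta)$ be the largest~$r$ such that $\eta\in t^r\bigwedge^j\Lambda$. We
have $v(\eta\wedge\eta')\geq v(\eta)+v(\eta')$ and $v(d\eta)\geq v(\eta)$. Moreover,
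\begin{equation}\label{eq-regular}
v(\eta)>0\;\Longrightarrow\;\eta\in\Omega^j_R\, ,\quad\text{and the converse holds if } j=N\, .
\end{equation}

The following estimates are due to Erol and Valloni\,\cite[Lemmas\,2.13 and\,3.1]{EV}. We recall their
short proof.

\begin{lemma}\label{lem-EV}
(a) After subtracting a suitable $p$-th power from $x\in K$, we have $v(dx)=v(x)$.

(b) If $\eta\in\Omega^1_K$ satisfies $\beta(\eta)=0$ and $v(\eta)\geq -M$ with $M\geq 0$, then
$v(d\eta)\geq -M/p$.
\end{lemma}

\begin{proof}
Expand $x=\sum_e x_e^p\,y^e$, where $e$ runs over $\{0,\ldots,p-1\}^N$. By the choice of the~$y_i$, the
valuation of~$x$ is the least valuation of a term. Let $x^\flat$ be the term with $e=0$. The coefficient
of $\dlog y_i$ in~$dx$ is $\sum_e e_i\,x_e^p\,y^e$. Hence $v(dx)=v(x-x^\flat)$, which proves\,(a).

Write $\eta$ as in\,\eqref{eq-kato}, and let $g_i$ be the coefficient of $\dlog y_i$ in~$\eta$. Then
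$g_i^\flat=f_i^p-f_i^\flat$. If $v(f_i)<0$, this element has valuation $p\,v(f_i)$, so that
$p\,v(f_i)\geq v(g_i)\geq -M$. Thus $v(f_i)\geq -M/p$ in all cases, and\,(b) follows from
$d\eta=-\sum_i df_i\wedge\dlog y_i$.
\end{proof}

We shall construct poles with the help of \emph{monomial valuations}. Given a rational function field
$k(u_1,\ldots,u_N)$ and integers $v(u_i)$, not all zero, define the valuation of a polynomial as the
least weight of its monomials. An invertible monomial change of variables shows that this is a positive
multiple of the valuation of a geometric valuation ring, and that the forms $\dlog u_i$ are a basis
of~$\Lambda$. The multiple will be immaterial, since only signs of valuations will be used.

\section{The invariant field of a central extension}\label{sec-fields}

We now describe the group schemes\,\eqref{eq-ext} and their invariant fields.

\subsection{The group schemes $G_\omega$}

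Let $V=k^n$ and let $\omega=(\omega_1,\ldots,\omega_m)$ be a tuple of alternating bilinear forms on~$V$,
with matrices $(c^l_{ij})$. For $a=(a_1,\ldots,a_n)\in K^n$ set
\begin{equation}\label{eq-eta}
\eta_l=\sum_{i<j}\,c^l_{ij}\,a_i\,da_j\quad(1\leq l\leq m)\, ,\qquad
\Theta=da_1\wedge\cdots\wedge da_n\, .
\end{equation}
Modulo exact forms $\eta_l$ is equal to $\frac12\,\omega_l(a,da)$. Therefore $\beta(\eta_l)$ is
unaffected by a change of basis of~$V$, while $\Theta$ is multiplied by a non-zero constant. Adding
$p$-th powers to the~$a_i$ changes neither $\beta(\eta_l)$ nor~$\Theta$.

Recall that $H^1(K,\alpha_p^n)=(K/K^p)^n$. By\,\cite[Th.\,4.2]{EV} there is a central extension~$H$ of
$\alpha_p^2$ by~$\mu_p$ whose connecting map $H^1(K,\alpha_p^2)\to\Br(K)$ sends $(a,b)$ to
$\beta(a\,db)$. For $i<j$ pull~$H$ back along the homomorphism
\[
\alpha_p^n\to\alpha_p^2\, ;\quad x\mapsto\bigl((c^l_{ij})^{1/p}x_i,\;x_j\bigr)\, ,
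\]
and form the Baer sum of these extensions. Taking the fibre product over $l=1,\ldots,m$, we obtain a
central extension~$G_\omega$ of $\alpha_p^n$ by~$\mu_p^m$ whose connecting map sends $a$ to
$(\beta(\eta_1),\ldots,\beta(\eta_m))$.

Every central extension\,\eqref{eq-ext} arises in this way from a unique~$\omega$. Indeed, a commutative
extension splits because $k$ is perfect\,\cite[IV, \S3, 1.1]{DG}, so that an extension is determined by
its commutator pairing. By the Cartier self-duality of~$\alpha_p$, such a pairing is given by $m$
skew-symmetric matrices over~$k$. Since $H$ is not split, the matrices attached to~$G_\omega$ have the
entries $(c^l_{ij})^{1/p}$, up to a fixed non-zero factor.

\subsection{The field $K_\omega$}

Let $F=k(a_1,\ldots,a_n)$, where the $a_i$ are indeterminates. We denote by~$K_\omega$ a generic
splitting field of $\beta(\eta_1),\ldots,\beta(\eta_m)\in\Br(F)$. Since $K_\omega/F$ is separable,
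$\Theta\neq 0$ on~$K_\omega$.

\begin{prop}\label{prop-field}
Let $W$ be a generically free representation of $G=G_\omega$. Then $k(W)^G$ is stably isomorphic
to~$K_\omega$. The form~$\Theta$ attached to the $\alpha_p^n$-torsor induced by the generic $G$-torsor is
unramified on~$k(W)^G$ if and only if $\Theta$ is unramified on~$K_\omega$.
\end{prop}

\begin{proof}
If $W'$ is another generically free representation, then by the no-name lemma $k(W\oplus W')^G$ is
purely transcendental over both $k(W)^G$ and~$k(W')^G$, and the two generic torsors become isomorphic
over it. In view of Lemma\,\ref{lem-nr}\,(a), it is enough to treat one representation.

Let $\alpha_p^n$ act on $W_0=k^{n+1}$, with coordinates $T_0,\ldots,T_n$, by fixing~$T_0$ and by
$T_i\mapsto T_i+x_iT_0$. For $1\leq l\leq m$ let $W_l\neq 0$ be the weight space of the regular
representation of~$G$ on which $\mu_p^m$ acts through the $l$-th projection. Then $G$ acts freely on the
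open subset
\[
U=\{T_0\neq 0\}\times\prod_{l=1}^m\,(W_l\setminus 0)
\]
of $W=W_0\oplus\cdots\oplus W_m$. The quotient $U/G$ is a torsor under the split torus
$\GG_m\times(\GG_m/\mu_p)^m$ over $\bigl(\Aff^n\times\prod_l\PP(W_l)\bigr)/\alpha_p^n$. The latter is a
product of Severi--Brauer schemes over $\Aff^n/\alpha_p^n=\Spec k[a_1,\ldots,a_n]$, where
$a_i=(T_i/T_0)^p$. Up to sign their classes are the values $\beta(\eta_l)$ of the connecting map. Hence
$k(W)^G$ is purely transcendental over a generic splitting field of these classes.
\end{proof}

\subsection{A test for ramification}

\begin{lemma}\label{lem-test}
Let $L$ be a finite separable extension of~$F$, and $R$ a geometric valuation ring of~$L$ such that
$v(\Theta)\leq 0$. Assume that for each~$l$ either $\beta(\eta_l)=0$ in~$\Br(L)$ or $v(\eta_l)\geq 0$.
Then $\Theta$ is ramified on~$K_\omega$.
\end{lemma}

\begin{proof}
If $v(\eta_l)\geq 0$, then $\eta_l=\sum_i f_{li}\dlog y_i$ with $f_{li}\in R$. Let $L'$ be obtained
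from~$L$ by adjoining a root of each polynomial $X^p-X-f_{li}$. All classes $\beta(\eta_l)$ vanish
in~$\Br(L')$. Any valuation ring~$R'$ of~$L'$ above~$R$ is a localization of an \'etale $R$-algebra, so
that we still have $v(\Theta)\leq 0$ on~$R'$. As $L'$ has transcendence degree~$n$, it follows
from\,\eqref{eq-regular} that $\Theta$ is ramified on~$L'$. Now $K_\omega$ embeds over~$F$ into a purely
transcendental extension of~$L'$, and Lemma\,\ref{lem-nr}\,(a) applies.
\end{proof}

\section{Which symbols have to be killed}\label{sec-graph}

\subsection{The problem and its solution}

Let $\Gamma$ be a graph with vertex set $\{1,\ldots,n\}$ and edge set~$E$. We write $K_\Gamma$ for the
field~$K_\omega$ when the forms $\eta_l$ are the forms $a_i\,da_j$ with $ij\in E$ and $i<j$.

\begin{Pb}[{\cite[Remark\,4.7]{EV}}]\label{pb-graph}
\emph{For which graphs~$\Gamma$ is $\Theta$ unramified on~$K_\Gamma$? What is the least number of edges
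of such a graph?}
\end{Pb}

A \emph{leaf} of a graph~$\Delta$ is a vertex of degree one, and a \emph{stem} is a vertex adjacent to a
leaf. We denote by $\iso(\Delta)$ the number of isolated vertices and by $\stem(\Delta)$ the number of
stems. Note that a component consisting of a single edge has two stems. If $T$ is a set of vertices,
$\Gamma-T$ is the subgraph induced on the complement of~$T$.

\begin{theorem}\label{th-graph}
The form $\Theta$ is unramified on~$K_\Gamma$ if and only if
\begin{itemize}
\item[(i)] every vertex of~$\Gamma$ has degree $\geq 2$, and
\item[(ii)] for every non-empty set~$T$ of vertices,
\[
\iso(\Gamma-T)+\frac1p\,\stem(\Gamma-T)<|T|\, .
\]
\end{itemize}
\end{theorem}

\subsection{Necessity of the conditions}

Suppose that (i) or\,(ii) fails. Then there is a set~$T$ of vertices, which we take to be empty if
(i)~fails, such that $\Delta=\Gamma-T$ satisfies
\begin{equation}\label{eq-fail}
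\iso(\Delta)+\stem(\Delta)>0\quad\text{and}\quad p\,|T|-p\iso(\Delta)-\stem(\Delta)\leq 0\, .
\end{equation}
For each stem of~$\Delta$ choose one adjacent leaf of~$\Delta$. There are $\stem(\Delta)$ chosen leaves,
and the edges of~$\Delta$ containing them form a matching~$E_0$. Give a vertex~$i$ the weight $w_i=p$ if
$i\in T$, the weight $w_i=-p$ if $i$ is a chosen leaf or is isolated in~$\Delta$, and the weight $w_i=0$
otherwise. An edge $ij$ of~$\Gamma$ satisfies $w_i+w_j<0$ if and only if it belongs to~$E_0$.

For each $e=ij\in E_0$ with $i<j$, adjoin to~$F$ an element~$y_e$ such that
\[
y_e^p-y_e=a_ia_j\, ,
\]
and call the resulting field~$L$. Eliminating $a_i=(y_e^p-y_e)/a_j$, we see that $L$ is a rational
function field in the~$y_e$ and the remaining variables~$a_h$. Consider the monomial valuation given on
these variables by
\[
v(a_h)=w_h\, ,\qquad v(y_e)=\frac{w_i+w_j}{p}\in\{-1,-2\}\, .
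\]
The weights are not all zero, by\,\eqref{eq-fail}. For an eliminated variable we also have
$v(a_i)=p\,v(y_e)-w_j=w_i$.

If $ij\notin E_0$ is an edge, then $v(a_i\,da_j)\geq w_i+w_j\geq 0$. If $e=ij\in E_0$, then
\[
a_i\,da_j=(y_e^p-y_e)\dlog a_j\, ,\qquad da_i\wedge da_j=-y_e\dlog y_e\wedge\dlog a_j\, .
\]
The first equality shows that $\beta(a_i\,da_j)=0$ in~$\Br(L)$. The second one gives
\[
v(\Theta)=\sum_{h\text{ unmatched}}w_h+\sum_{e\in E_0}v(y_e)
=p\,|T|-p\iso(\Delta)-\stem(\Delta)\leq 0\, .
\]
By Lemma\,\ref{lem-test} the form $\Theta$ is ramified on~$K_\Gamma$. \qed

\subsection{Sufficiency of the conditions}

Set $c=1-1/p$; since $p\geq 5$, we have $c>3/4$. For $w\in\RR^n$ and an edge $e=ij$ define
\[
d_e(w)=\max(0,-w_i-w_j)\, .
\]
Let $D(w)$ be the maximum of $\sum_{e\in E'}d_e(w)$ over all forests $E'\subset E$. We need two
combinatorial lemmas.

\begin{lemma}\label{lem-Phi}
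If (i) and\,(ii) hold, then for every non-zero $w\in\RR^n$,
\[
\Phi(w):=\sum_i\,w_i+c\sum_{e\in E}\,d_e(w)>0\, .
\]
\end{lemma}

\begin{proof}
For $s>0$ let $w^s_i$ be equal to~$1$ if $w_i\geq s$, to~$-1$ if $w_i\leq -s$, and to~$0$ otherwise. Then
$w=\int_0^\infty w^s\,ds$. Since $w_i^s$ is an odd non-decreasing function of~$w_i$, the sum
$w^s_i+w^s_j$ is $\geq 0$ if $w_i+w_j\geq 0$, and $\leq 0$ if $w_i+w_j\leq 0$. Hence
$\Phi(w)=\int_0^\infty\Phi(w^s)\,ds$, and it suffices to consider vectors with entries in $\{0,\pm1\}$.

Let $w$ minimize $\Phi$ among the non-zero vectors of this kind, and assume $\Phi(w)\leq 0$. Then the set
$A=\{i\mid w_i=-1\}$ is not empty. We claim that the edges with $d_e(w)>0$ form a matching. If a
vertex~$j$ lay on two of them, then $w_j\leq 0$, and increasing $w_j$ by~$1$ would change $\Phi$ by at
most $1-2c<0$. The new vector would have $\Phi<0$, hence would be non-zero, contradicting minimality.

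Let $T=\{i\mid w_i=1\}$. Every edge~$e$ of $\Gamma-T$ meeting~$A$ has $d_e(w)>0$. By the claim, each
vertex of~$A$ is therefore isolated or a leaf in $\Gamma-T$, and distinct leaves in~$A$ have distinct
stems. In particular $T\neq\emptyset$, by\,(i). Let $n_0$ and~$n_1$ be the numbers of isolated vertices
and of leaves of $\Gamma-T$ lying in~$A$. Then $\sum_e d_e(w)=n_1$, and by\,(ii)
\[
\Phi(w)=|T|-n_0-\frac{n_1}{p}\geq |T|-\iso(\Gamma-T)-\frac1p\,\stem(\Gamma-T)>0\, ,
\]
a contradiction.
\end{proof}

The next lemma replaces the sum over all edges by a sum over a forest.

\begin{lemma}\label{lem-forest}
If (i) and\,(ii) hold, then $\sum_i w_i+c\,D(w)>0$ for every non-zero $w\in\RR^n$.
\end{lemma}

\begin{proof}
By Lemma\,\ref{lem-Phi}, homogeneity and the compactness of the unit sphere, there is a number~$\gamma$
with $3/4\leq\gamma<c$ such that
\begin{equation}\label{eq-gamma}
-\sum_i\,w_i\leq\gamma\sum_{e\in E}\,d_e(w)\qquad\text{for all } w\in\RR^n\, .
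\end{equation}
Let $C\subset\RR^n$ be the image of the cube $[0,\gamma]^E$ under
$x\mapsto\bigl(\sum_{e\ni i}x_e\bigr)_i$. The right-hand side of\,\eqref{eq-gamma} is the maximum on~$C$
of the scalar product with~$-w$. Thus no hyperplane strictly separates $(1,\ldots,1)$ from the compact
convex set~$C$. It follows that there are numbers~$x_e$ with
\[
0\leq x_e\leq\gamma\, ,\qquad\sum_{e\ni i}\,x_e=1\quad\text{for all } i\, .
\]

By a theorem of Edmonds\,\cite{Ed} (see also\,\cite[Chap.\,50]{Sch}), a non-negative vector in~$\RR^E$ is
a convex combination of indicator vectors of forests if and only if, for every non-empty set~$U$ of
vertices, its sum over the edges contained in~$U$ is at most $|U|-1$. The vector $x/\gamma$ satisfies
this condition. This is clear for $|U|\leq 2$, and for $|U|\geq 3$ the sum is at most
\[
\frac{|U|}{2\gamma}\leq\frac{2\,|U|}{3}\leq|U|-1\, .
\]
Consequently,
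\[
-\sum_i\,w_i=\sum_{e=ij}\,x_e\,(-w_i-w_j)\leq\sum_e\,x_e\,d_e(w)\leq\gamma\,D(w)\, .
\]
As $\gamma<c$, this proves the lemma when $D(w)>0$. When $D(w)=0$, all $d_e(w)$ vanish and the assertion
is Lemma\,\ref{lem-Phi}.
\end{proof}

\begin{proof}[End of the proof of Theorem\,\ref{th-graph}]
Assume (i) and\,(ii), and let $R$ be a geometric valuation ring of~$K_\Gamma$. By
Lemma\,\ref{lem-EV}\,(a) we may modify the~$a_i$ by $p$-th powers so that $w_i:=v(a_i)=v(da_i)$. If all
$w_i$ are non-negative, then $\Theta\in\Omega^n_R$. We may thus assume $w\neq 0$.

Set $\xi_i=t^{-w_i}da_i$; each $\xi_i$ is part of a basis of~$\Lambda$. For every edge $e=ij$ we have
\begin{equation}\label{eq-angle}
v(\xi_i\wedge\xi_j)\geq c\,d_e(w)\, .
\end{equation}
This is obvious if $d_e(w)=0$. Otherwise $v(a_i\,da_j)=-d_e(w)$, and Lemma\,\ref{lem-EV}\,(b) yields
$v(da_i\wedge da_j)\geq -d_e(w)/p$, which is\,\eqref{eq-angle}.

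Choose a forest realizing~$D(w)$ and a root in each of its components. If $j$ is a root, set
$\xi'_j=\xi_j$. If $j$ has the parent~$i$, complete $\xi_i$ to a basis of~$\Lambda$ and remove
from~$\xi_j$ its component along~$\xi_i$. We obtain an element $\xi'_j\in\xi_j+R\,\xi_i$ with
$v(\xi'_j)=v(\xi_i\wedge\xi_j)$. The passage from the~$\xi_j$ to the~$\xi'_j$ is unitriangular for any
ordering in which parents precede their children, so it preserves the exterior product.
By\,\eqref{eq-angle} and Lemma\,\ref{lem-forest},
\[
v(\Theta)\geq\sum_i\,w_i+\sum_j\,v(\xi'_j)\geq\sum_i\,w_i+c\,D(w)>0\, .
\]
Hence $\Theta\in\Omega^n_R$ by\,\eqref{eq-regular}.
\end{proof}

\subsection{The least number of symbols}

We can now answer the second half of Problem\,\ref{pb-graph}.

\begin{cor}\label{cor-number}
If $\Theta$ is unramified on~$K_\Gamma$, then $n\geq 3$ and $\Gamma$ has at least $n$ edges. If $\Gamma$
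has exactly $n$ edges, then $\Theta$ is unramified if and only if $\Gamma$ is a disjoint union of odd
cycles. The least number of edges making $\Theta$ unramified is~$n$ for $n=3$ and for $n\geq 5$, and
is~$6$ for $n=4$.
\end{cor}

\begin{proof}
Condition\,(i) implies $n\geq 3$ and $|E|\geq n$, with equality exactly for disjoint unions of cycles.
A graph satisfies (i) and\,(ii) if and only if each of its components does. Removing a non-empty set~$T$
from a cycle leaves at most $|T|$ paths. Such a path contributes~$1$ to the left-hand side of\,(ii) if it
is a single vertex, and at most $2/p$ otherwise. So (ii)~fails precisely when the cycle is even and $T$
consists of every second vertex.

Every integer $n\geq 3$ other than~$4$ is a sum of odd integers~$\geq 3$. Let $n=4$. If two vertices are
not adjacent, then (ii)~fails for the set~$T$ formed by the other two. For the complete graph, the
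left-hand side of\,(ii) is equal to $0$, $2/p$, $1$, $0$ when $|T|=1,2,3,4$.
\end{proof}

\begin{cor}\label{cor-odd}
If $\Gamma$ is not bipartite, then $K_\Gamma$ is not separably unirational.
\end{cor}

\begin{proof}
Let $\Gamma'$ be an odd cycle contained in~$\Gamma$. We may choose the fields so that
$K_{\Gamma'}\subset K_\Gamma$. The exterior product of the forms $da_i$, where $i$ runs over the vertices
of~$\Gamma'$, is unramified on~$K_{\Gamma'}$ and is non-zero on~$K_\Gamma$. Apply Lemma\,\ref{lem-nr}.
\end{proof}

\begin{exa}\label{ex-friend}
Let $\Gamma$ consist of $r$ triangles sharing one vertex~$h$, so that $n=2r+1$. For $T=\{h\}$,
Condition\,(ii) reads $2r<p$. This inequality implies (ii) for every~$T$ containing~$h$, because then
$\iso(\Gamma-T)\leq|T|-1$. If $h\notin T$, then $\Gamma-T$ is connected with at most two stems, and
(ii)~always holds. Thus $\Theta$ is unramified if and only if $2r<p$. In particular the answer to
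Problem\,\ref{pb-graph} does depend on the characteristic.
\end{exa}

\section{Arbitrary central extensions}\label{sec-general}

We now consider the third question raised in\,\cite[Remark\,4.7]{EV}. By Proposition\,\ref{prop-field}
it can be phrased as follows.

\begin{Pb}\label{pb-general}
\emph{How does the retract rationality of~$K_\omega$ depend on $n$ and~$m$?}
\end{Pb}

\subsection{A criterion in terms of isotropic subspaces}

For a subspace $S\subset V$ let $S^\perp$ be the space of vectors orthogonal to~$S$ for all the
forms~$\omega_l$. Call $S$ \emph{isotropic} if $S\subset S^\perp$, and set
\[
\delta(\omega)=\min\,\{\,\codim S^\perp-\dim S \mid S\neq 0\text{ isotropic}\,\}\, .
\]
The flags $S\subset S'$ of given dimensions such that all $\omega_l$ vanish on $S\times S'$ form a closed
subvariety of a flag variety. Since $k$ is algebraically closed, it follows that $\delta(\omega)$ does
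not change under extension of scalars.

\begin{theorem}\label{th-delta}
(a) If $\delta(\omega)\leq 0$, then $\Theta$ is ramified on~$K_\omega$.

(b) If $(p-1)\,\delta(\omega)>n$, then $\Theta$ is unramified on~$K_\omega$.

In particular, when $p>n+1$, the form $\Theta$ is unramified if and only if $\delta(\omega)\geq 1$.
\end{theorem}

\begin{proof}
(a) Let $S\neq 0$ be isotropic with $\codim S^\perp\leq\dim S$. Choose a basis $e_1,\ldots,e_n$ of~$V$
adapted to $S\subset S^\perp$, and let $a_1,\ldots,a_n$ be the corresponding coordinates. Give $a_i$ the
weight~$-1$ if $e_i\in S$, the weight~$0$ if $e_i\in S^\perp\setminus S$, and the weight~$1$ otherwise.
If $\omega_l(e_i,e_j)\neq 0$, the weights of $a_i$ and~$a_j$ have a non-negative sum. For the resulting
monomial valuation of~$F$ we thus have $v(\eta_l)\geq 0$ for all~$l$ and
$v(\Theta)=\codim S^\perp-\dim S\leq 0$. We conclude by Lemma\,\ref{lem-test}.

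(b) Let $R$ be a geometric valuation ring of~$K_\omega$, with residue field~$\kappa$. As before we may
assume that $v(a_i)=v(da_i)$ for all~$i$ and that $M=-\min_i v(a_i)$ is positive. Then
$v(\eta_l)\geq -2M$, so that $v(d\eta_l)\geq -2M/p$ by Lemma\,\ref{lem-EV}\,(b).

By the theory of elementary divisors there are a basis $e_1,\ldots,e_n$ of $V\otimes_kR$ and elements
$\theta_1,\ldots,\theta_n$, forming part of a basis of~$\Lambda$, such that the vector
$da\in V\otimes_k\Omega^1_{K_\omega}$ is equal to $\sum_i t^{w_i}\,e_i\otimes\theta_i$. We have
$\min_i w_i=-M$, $v(\Theta)=\sum_i w_i$, and
\[
d\eta_l=\sum_{i<j}\,\omega_l(e_i,e_j)\,t^{w_i+w_j}\,\theta_i\wedge\theta_j\, .
\]
Set $x_i=w_i+M/p$. The bound on $v(d\eta_l)$ shows that $\omega_l(e_i,e_j)\in tR$ whenever $x_i+x_j<0$.

For $s>0$ let $S_s\subset V\otimes_k\kappa$ be spanned by the reductions of the~$e_i$ with $x_i\leq -s$.
Then $S_s^\perp$ contains the reductions of all $e_j$ with $x_j<s$. In particular $S_s$ is isotropic. It
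is non-zero for $s\leq M(1-1/p)$. Therefore the integer
\[
\#\{j\mid x_j\geq s\}-\#\{i\mid x_i\leq -s\}
\]
is at least $\delta(\omega)$ for these values of~$s$, and it is non-negative for larger~$s$. Its integral
over $s>0$ is $\sum_i x_i$. Hence
\[
v(\Theta)=\sum_i\,x_i-\frac{nM}{p}\geq\frac Mp\,\bigl((p-1)\,\delta(\omega)-n\bigr)>0\, ,
\]
and $\Theta\in\Omega^n_R$ by\,\eqref{eq-regular}.
\end{proof}

\begin{rem}
For the complete graph $\delta=n-2$, and\,(b) is exactly the inequality used in the proof
of\,\cite[Th.\,1.1]{EV}. The hypothesis $p>n+1$ in the last assertion is close to optimal. Indeed, for
the forms attached to a graph, the Borel fixed point theorem applied to the diagonal torus shows that
$\delta$ can be computed on coordinate subspaces. One finds $\delta=1$ for the graphs of
Example\,\ref{ex-friend}, although $\Theta$ is ramified when $p<n-1$.
\end{rem}

\subsection{Positive answers to Noether's problem}

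Call a pair $(\omega_1,\omega_2)$ \emph{regular} in either of the following cases:
\begin{itemize}
\item $n=2r$, and the Pfaffian of $s\omega_1+t\omega_2$ has exactly $r$ distinct zeros in~$\PP^1(k)$,
none of which lies in~$\PP^1(\FF_p)$;
\item $n=2r+1$, and $s\omega_1+t\omega_2$ has rank~$2r$ for all $(s:t)\in\PP^1(k)$.
\end{itemize}
The regular pairs form a dense open subset of the space of all pairs.

\begin{theorem}\label{th-positive}
The field $K_\omega$ is stably rational over~$k$ in each of the following cases:
\begin{itemize}
\item[(a)] $m\leq 1$;
\item[(b)] $n\leq 2$;
\item[(c)] $m=2$ and $\omega$ is regular;
\item[(d)] $n+m\leq 5$;
\item[(e)] $K_\omega=K_\Gamma$, where $\Gamma$ is a forest.
\end{itemize}
\end{theorem}

By\,(d), the example of Erol and Valloni has the least possible order among the
extensions\,\eqref{eq-ext}. The theorem is a consequence of the next proposition. Its proof uses the
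classical description, going back to Jacobson and Cartier, of the splittings of a Weyl algebra by flat
connections with prescribed $p$-curvature.

\begin{prop}\label{prop-rational}
Let $F_0$ be a field, let $b_1,\ldots,b_q\in F_0^\times$, and let $a_1,\ldots,a_q$ be indeterminates. Let
$(\lambda_{lj})$ be an $m\times q$ matrix over~$k$ such that the non-zero entries of each column form a
linearly independent family over~$\FF_p$. Then the classes
\[
\beta\Bigl(\,\sum_j\,\lambda_{lj}\,a_j\,db_j\Bigr)\in\Br\bigl(F_0(a_1,\ldots,a_q)\bigr)
\qquad(1\leq l\leq m)
\]
have a generic splitting field which is purely transcendental over~$F_0$.
\end{prop}

No independence of the elements~$b_j$ is required.

\begin{proof}
Set $J_l=\{j\mid\lambda_{lj}\neq 0\}$. The algebra
\[
A_l=F_0[\,z_j\mid j\in J_l\,]\,/\,(z_j^p-b_j)
\]
carries the commuting derivations $\partial_j=\partial/\partial z_j$, and $\partial_j^p=0$. Let $Z_l$ be
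the $F_0$-vector space of all tuples $f=(f_j)_{j\in J_l}$ in~$A_l$ such that
$\partial_if_j=\partial_jf_i$ for all $i,j$. We regard it as an affine space over~$F_0$. The defining
relations say that the operators $\partial_j+f_j$ commute. By Jacobson's formula, $(\partial_j+f_j)^p$ is
the multiplication by
\[
P_j(f)=f_j^p+\partial_j^{p-1}f_j\, .
\]
It commutes with every $\partial_i+f_i$, so $P_j(f)$ is killed by every~$\partial_i$ and is a scalar. This
holds over any commutative $F_0$-algebra, and thus defines additive morphisms $P_j:Z_l\to\GG_a$. Let
$X\subset\Aff^q\times\prod_lZ_l$ be the $F_0$-scheme of points $(a,f^1,\ldots,f^m)$ satisfying
\begin{equation}\label{eq-X}
P_j(f^l)=\lambda_{lj}\,a_j\qquad(1\leq l\leq m,\ j\in J_l)\, .
\end{equation}

We first identify the generic fibre of $X\to\Aff^q$. Let $B_l$ be the tensor product over $j\in J_l$ of
the Weyl algebras\,\eqref{eq-weyl} over~$F_0(a)$ with $z_j^p=b_j$ and $D_j^p=\lambda_{lj}a_j$. It
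represents the $l$-th class of the statement, and it contains $A=A_l\otimes F_0(a)$, whose dimension is
the degree of~$B_l$. The operators~$D_j$ on~$A$ satisfying $[D_j,z_i]=\delta_{ij}$ are exactly the
operators $\partial_j+f_j$. Hence the solutions~$f^l$ of\,\eqref{eq-X} correspond to the $B_l$-module
structures on~$A$ extending its $A$-module structure. Taking the annihilator of~$1$, these correspond in
turn to the left ideals~$I$ with $B_l=I\oplus A$. These correspondences are compatible with base change.
The scheme of solutions is therefore an open subscheme of the variety of left ideals of
codimension~$\deg B_l$, which is a Severi--Brauer variety of class~$\pm[B_l]$. It is not empty, as one
sees by taking $f_j=(\lambda_{lj}a_j)^{1/p}$ over an algebraic closure. So the generic fibre is integral,
and its function field is a generic splitting field.

It remains to show that $X$ is an affine space over~$F_0$. For $j\in J_l$ let $\varphi_j\in Z_l$ be the
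tuple whose $j$-th entry is $z_j^{-1}=z_j^{p-1}/b_j$ and whose other entries vanish. For a scalar~$y$,
\[
P_j(y\varphi_j)=\frac{y^p-y}{b_j}\, ,\qquad P_i(y\varphi_j)=0\quad(i\neq j)\, .
\]
Choose a complement $Z'_l$ of the span of the~$\varphi_j$, and write $f^l=g^l+\sum_j y_{lj}\varphi_j$ with
$g^l\in Z'_l$. In the coordinates $x_j=a_jb_j$, Equations\,\eqref{eq-X} become
\begin{equation}\label{eq-X2}
y_{lj}^p-y_{lj}-\lambda_{lj}\,x_j=-b_j\,P_j(g^l)\, .
\end{equation}
Fix~$j$, and let $\nu$ be the number of non-zero entries in the $j$-th column. The left-hand sides
of\,\eqref{eq-X2} define a smooth surjective homomorphism $\psi_j:\GG_a^{\nu+1}\to\GG_a^{\nu}$ over~$k$.
Its kernel is the Artin--Schreier covering $y_{lj}^p-y_{lj}=\lambda_{lj}x_j$ of the $x_j$-line. By
hypothesis, a non-trivial $\FF_p$-linear combination of the functions $\lambda_{lj}x_j$ has a simple pole
at infinity, so it is not of the form $h^p-h$. The kernel is thus a smooth connected unipotent group of
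dimension one, hence is isomorphic to~$\GG_a$. Now\,\eqref{eq-X2} exhibits $X$ as a pullback of
$\prod_j\psi_j$, that is, as a $\GG_a^q$-torsor over the affine space $\prod_lZ'_l$. Such a torsor is
trivial.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{th-positive}]
In (a)--(c) we apply Proposition\,\ref{prop-rational} after a linear change of coordinates. We take
for~$F_0$ the field generated by the coordinates which are not denoted by~$a_j$.

(a) If $m=1$, a symplectic basis gives $\eta_1=\sum_j a_j\,db_j$. The case $m=0$ is trivial.

(b) We may assume $n=2$, so that $\eta_l=\lambda_l\,a_1\,db_1$. Only the subgroup generated by the classes
$\beta(\eta_l)$ matters, so we may replace the~$\lambda_l$ by a basis of their $\FF_p$-span.

(c) If $n=2r$, then $\omega_1$ is non-degenerate and the generalized eigenspaces of
$\omega_1^{-1}\omega_2$ are $r$ planes, which are mutually orthogonal for both forms. Hence
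\begin{equation}\label{eq-pencil}
\eta_1=\sum_j\,a_j\,db_j\, ,\qquad\eta_2=\sum_j\,\lambda_j\,a_j\,db_j\, ,\qquad\lambda_j\notin\FF_p\, .
\end{equation}
If $n=2r+1\geq 3$, then by Kronecker's classification of pairs of alternating forms (see\,\cite{Sc}) a
pencil of constant rank~$2r$ consists of a single singular block. This means that there are coordinates
$u_0,\ldots,u_r,u'_1,\ldots,u'_r$ in which
\[
\eta_1=\sum_{i=1}^r\,u_{i-1}\,du'_i\, ,\qquad\eta_2=\sum_{i=1}^r\,u_i\,du'_i\, .
\]
Choose distinct $\lambda_0,\ldots,\lambda_r\in k\setminus\FF_p$. Define new coordinates $a_0,\ldots,a_r$
by $u_i=\sum_j\lambda_j^i\,a_j$, and set $b_j=\sum_i\lambda_j^{i-1}u'_i$. Then\,\eqref{eq-pencil} holds
again, with $b_j\in F_0=k(u'_1,\ldots,u'_r)$. In both cases the columns $(1,\lambda_j)$ satisfy the
hypothesis of the proposition.

(d) By (a) and\,(b) only the case $(n,m)=(3,2)$ is left. If the two forms are linearly independent
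over~$k$, then the pair is regular. Otherwise they involve only two coordinates, and\,(b) applies.

(e) If $\Gamma$ has a leaf~$i$ with stem~$j$, then $K_\Gamma$ is a generic splitting field of
$\beta(a_i\,da_j)$ over $F_0(a_i)$, where $F_0=K_{\Gamma-\{i\}}$. By the proposition it is stably rational
over~$F_0$. We conclude by induction on the number of edges.
\end{proof}

\subsection{The general extension}

We say that a property holds for a \emph{general}~$\omega$ if it holds on a dense open subset of the space
of $m$-tuples of alternating forms on~$k^n$. We call the pairs
\[
(n,m)=(4,3),\quad(4,4),\quad(6,3)
\]
\emph{exceptional}.

\begin{theorem}\label{th-general}
(a) If $\min(n,m)\leq 2$, then $K_\omega$ is stably rational for a general~$\omega$.

(b) If $\min(n,m)\geq 3$, if $(n,m)$ is not exceptional and if $p>n+1$, then for a general~$\omega$ the
field $K_\omega$ is not separably unirational, hence not retract rational.
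\end{theorem}

For the proof we need the following lemma.

\begin{lemma}\label{lem-count}
Let $n\geq 3$. The set of tuples~$\omega$ with $\delta(\omega)\geq 1$ is open. It is non-empty if and only
if $m\geq 3$ and $(n,m)$ is not exceptional.
\end{lemma}

\begin{proof}
We have $\delta(\omega)\leq 0$ if and only if, for some~$r$ with $1\leq r\leq n/2$, there is a flag
$S\subset S'$ of dimensions $r$ and~$n-r$ such that all $\omega_l$ vanish on $S\times S'$. (An isotropic
subspace of dimension $>n/2$ contains such a flag with $r=\lfloor n/2\rfloor$.) Since flag varieties are
projective, this is a closed condition on~$\omega$.

Set $d=2n-3r$. The flags in question form a variety of dimension~$rd$, and each flag imposes $r(d-1)/2$
linear conditions on each form. A general~$\omega$ therefore admits no such flag if $m(d-1)>2d$, that is,
if $(m-2)\,d>m$. This holds for $m=3$ if $d\geq 4$, for $m=4$ if $d\geq 3$, and for $m\geq 5$ if
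$d\geq 2$. The least value of~$d$ is $2$ for $n=4$, it is $3$ for $n=3$ and $n=6$, and it is at least~$4$
otherwise. This proves non-emptiness in all the stated cases except $(n,m)=(3,3)$. In that case a basis
of the space of alternating forms has $\delta=1$.

In the remaining cases a general~$\omega$ has an isotropic subspace of dimension $\geq n/2$, so that the
open set is empty. For $m\leq 2$ this is visible on\,\eqref{eq-pencil}. For the exceptional pairs, the
isotropic subspaces of dimension~$n/2$ are the zeros of a section of
$(\bigwedge^2\mathcal S^*)^{\oplus m}$, where $\mathcal S$ is the tautological bundle on the Grassmannian.
For $(4,4)$ and~$(6,3)$ the top Chern numbers of this bundle are the Schubert numbers $\sigma_1^4=2$ and
$\sigma_{2,1}^3=2$, so every section has a zero. The case $(4,3)$ follows from the case~$(4,4)$.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{th-general}]
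Part\,(a) follows from Theorem\,\ref{th-positive}\,(a)--(c). Under the hypotheses of\,(b), a
general~$\omega$ satisfies $\delta(\omega)\geq 1$ by Lemma\,\ref{lem-count}. The non-zero form~$\Theta$ is
then unramified by Theorem\,\ref{th-delta}, and we conclude with Lemma\,\ref{lem-nr}\,(b).
\end{proof}

Theorem\,\ref{th-delta} and Lemma\,\ref{lem-count} also show how much Corollary\,\ref{cor-number} improves
if one is allowed to kill sums of symbols.

\begin{cor}
Let $n\geq 3$ and $p>n+1$. The least~$m$ for which $\Theta$ is unramified on some field~$K_\omega$ is~$5$
if $n=4$, is~$4$ if $n=6$, and is~$3$ otherwise.
\end{cor}

\begin{rem}\label{rem-open}
Problem\,\ref{pb-general} is not solved completely by these results, since the ramification of~$\Theta$
does not by itself imply retract rationality. For a general~$\omega$ we leave open the three exceptional
pairs, as well as the cases with $\min(n,m)\geq 3$ and $p\leq n+1$ which are not covered by
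Theorem\,\ref{th-delta}\,(b). For the fields~$K_\Gamma$, Corollary\,\ref{cor-odd} and
Theorem\,\ref{th-positive}\,(e) leave open the bipartite graphs containing a cycle.
\end{rem}

\end{document}
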